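\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vac}{\vert 0\rangle}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\egy}{\mathcal{E}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\NO}{\mathcal{N}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\lcm}{lcm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[The energy operator in Zagier's form]{The energy operator for
infinite statistics in Zagier's form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We prove Zagier's formula for the energy operator of infinite
  statistics as it was originally conjectured, and determine the
  support, the signs and the least common denominator of its
  coefficients. The underlying expansion extends to all
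  number-preserving operators and all Yang--Baxter deformations of norm
  less than one.
\end{abstract}
\maketitle

This paper concerns the normally ordered expansion of the energy
operator for infinite statistics. Zagier \cite{Zagier} conjectured a
formula for it. Stanciu \cite{Stanciu} proved a variant, and left open
whether the variant agrees with the conjecture for more than four
particles. Our main result is that it always does. We obtain this from a
cancellation-free formula for the coefficients, which also yields their
exact denominator and which extends beyond the multiparameter
statistics treated by Meljanac, Perica and Svrtan \cite{MPS}.

Fix $-1<q<1$. The creation and annihilation operators of the model
satisfy
\begin{equation}
  \label{eq:COMM}
  a(k)a^\dagger(\ell)-q\,a^\dagger(\ell)a(k)=\delta_{k,\ell}~,\qquad
  a(k)\vac=0~.
\end{equation}
The states $x_{\bk}=a^\dagger(k_n)\cdots a^\dagger(k_1)\vac$, in which we
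allow repeated momenta, are linearly independent \cite{Zagier,BS}. Given
one-particle energies $E(k)$, the energy operator is defined on their
span by
\begin{equation*}
  \egy x_{\bk}=\bigl(E(k_1)+\cdots+E(k_n)\bigr)x_{\bk}~.
\end{equation*}

Let $I(\pi)$ be the number of inversions of $\pi\in\gS_n$. The
rearrangements of a state with $n$ distinct momenta have the Gram matrix
$A_n(\pi,\sigma)=q^{I(\sigma^{-1}\pi)}$. This is the matrix of right
multiplication by
\begin{equation*}
  \alpha_n=\sum_{\pi\in\gS_n}q^{I(\pi)}\pi
\end{equation*}
in the group algebra. Zagier showed that it is invertible, and he also
conjectured that
\begin{equation*}
  \Delta_n=\prod_{k=2}^n\bigl(1-q^{k(k-1)}\bigr)
\end{equation*}
is a common denominator for the entries of $A_n^{-1}$. Meljanac and
Svrtan \cite{MS} computed these entries and found a counterexample for
$n=8$.

We write a permutation as the word $[\pi(1),\ldots,\pi(n)]$, and put
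$T_{1k}=[k,1,\ldots,k-1,k+1,\ldots,n]$. The coefficients which occur in
both \cite{Zagier} and \cite{Stanciu} are defined by
\begin{equation}
  \label{eq:GEN}
  \sum_{\pi\in\gS_n}\sum_{i=1}^n c_i(q,\pi)X^{i-1}\pi
  =\alpha_n^{-1}(1-qXT_{12})\cdots(1-q^{n-1}XT_{1n})~.
\end{equation}
In particular the $c_1(q,\pi)$ are the entries of $A_n^{-1}$.

The following notation will describe these coefficients. A
\emph{bracketing} of the integer interval $[1,n]$ is a set $\beta$ of
subintervals, called brackets, such that each has at least two elements
and any two are nested or disjoint. The set $\beta$ may be empty and may
contain $[1,n]$. Let $\Br_n$ be the set of bracketings, and put
\begin{equation*}
  b(\beta)=\max\bigl(\{1\}\cup\{j\mid[1,j]\in\beta\}\bigr)~.
\end{equation*}
For an interval $J$, let $w_J$ be the permutation which reverses $J$ and
fixes the other points, and let
\begin{equation*}
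  \omega_J=(-1)^{|J|-1}q^{|J|(|J|-1)/2}~.
\end{equation*}
To $\gamma=\{J_1,\ldots,J_r\}\in\Br_n$, with $|J_1|\le\cdots\le|J_r|$, we
attach the permutation
\begin{equation*}
  \pi_\gamma=w_{J_1}\cdots w_{J_r}~.
\end{equation*}
Its word arises from $[1,\ldots,n]$ by reversing the contents of the
brackets, innermost first.

The \emph{separable} permutations are those generated from the
permutation of one letter by direct sums and by reversal of words. We
shall see in Proposition~\ref{pr:SEP} that each of them equals
$\pi_\gamma$ for exactly one $\gamma$.

\begin{thm}
  \label{th:MAIN}
  Zagier's formula holds: $\egy=\sum_{n\ge1}\egy_n$, where
  \begin{equation}
    \label{eq:ZAG}
    \egy_n=\sum_{k_1,\ldots,k_n}\sum_{\pi\in\gS_n}\sum_{i=1}^n
    c_i(q,\pi)E(k_i)\,a^\dagger(k_{\pi(n)})\cdots a^\dagger(k_{\pi(1)})
    a(k_1)\cdots a(k_n)~.
  \end{equation}
  The coefficients have the following properties.
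  \begin{enumerate}
  \item[(a)] If $\pi$ is not separable, then $c_i(q,\pi)=0$. For
    $\gamma\in\Br_n$,
    \begin{equation}
      \label{eq:COEF}
      c_i(q,\pi_\gamma)=\prod_{J\in\gamma}\frac{\omega_J}{1-\omega_J^2}
      \sum_{\substack{\beta\in\Br_n,\ \beta\supseteq\gamma\\ b(\beta)\ge i}}
      \ \prod_{J\in\beta\setminus\gamma}\frac{\omega_J^2}{1-\omega_J^2}~.
    \end{equation}
  \item[(b)] $c_i(q,\pi)=c_{\pi(i)}(q,\pi)$ for all $n$, $i$ and $\pi$.
  \item[(c)] If $q\ne0$ and $\pi$ is separable, the $c_i(q,\pi)$ have a
    common sign and
    \begin{equation*}
      |c_1(q,\pi)|\ge|c_2(q,\pi)|\ge\cdots\ge|c_n(q,\pi)|>0~.
    \end{equation*}
    For $j<n$, the $j$-th inequality is strict if and only if $\pi$
    preserves $[1,j]$.
  \end{enumerate}
\end{thm}

The next theorem gives the correct form of Zagier's second conjecture.
Denominators and least common multiples are taken in $\mathbb{Q}[q]$ and
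normalized to have constant term $1$.

\begin{thm}
  \label{th:DEN}
  For each fixed $i$, the least common denominator of the rational
  functions $c_i(q,\pi)$, $\pi\in\gS_n$, is the polynomial $D_n$ given by
  \begin{equation}
    \label{eq:DEN}
    D_1=1~,\qquad
    D_n=\bigl(1-q^{n(n-1)}\bigr)\lcm_{0<j<n}\bigl(D_jD_{n-j}\bigr)~,
  \end{equation}
  and $D_nc_i(q,\pi)\in\mathbb{Z}[q]$. In particular $D_n$ is the least
  common denominator of $A_n^{-1}$. It equals $\Delta_n$ for $n\le7$ and
  is a proper multiple of $\Delta_n$ for every $n\ge8$. For every
  $\varepsilon>0$,
  \begin{equation}
    \label{eq:DEG}
    \deg D_n=\frac{\zeta(3)}{3}\,n^3+O\bigl(n^{5/2+\varepsilon}\bigr)~,
  \end{equation}
  so that $\deg D_n/\deg\Delta_n\to\zeta(3)=1.202\ldots$
\end{thm}

Both theorems rest on an expansion that holds for more general
statistics. Let $V$ be a finite-dimensional Hilbert space with
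orthonormal basis $\{e_k\}$, and let $Q\in\End(V\otimes V)$. Write $Q_m$
for $Q$ acting in the factors $m,m+1$ of $V^{\otimes n}$, and assume the
Yang--Baxter equation
\begin{equation*}
  Q_1Q_2Q_1=Q_2Q_1Q_2~.
\end{equation*}
On $\bigoplus_{n\ge0}V^{\otimes n}$, with $\vac=1\in V^{\otimes0}$, define
$a(k)\vac=0$ and, for $x\in V^{\otimes n}$,
\begin{gather*}
  a^\dagger(k)x=x\otimes e_k~,\qquad a(k)x=(1\otimes e_k^*)R_nx~,\\
  R_n=1+Q_{n-1}+Q_{n-1}Q_{n-2}+\cdots+Q_{n-1}\cdots Q_1~.
\end{gather*}
Write $Q(e_r\otimes e_\ell)=\sum_{s,k}Q^{sk}_{r\ell}\,e_s\otimes e_k$. The
identity $R_{n+1}=1+Q_n(R_n\otimes1)$ gives
\begin{equation*}
  a(k)a^\dagger(\ell)-\sum_{r,s}Q^{sk}_{r\ell}\,a^\dagger(s)a(r)
  =\delta_{k,\ell}~.
\end{equation*}
This is the Fock representation studied in \cite{BS,JSW}. We recover
\eqref{eq:COMM} when $Q$ is $q$ times the flip, with
$x_{\bk}=e_{k_1}\otimes\cdots\otimes e_{k_n}$.

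If $\pi=s_{m_1}\cdots s_{m_r}$ is a reduced word in the adjacent
transpositions, put $Q_\pi=Q_{m_r}\cdots Q_{m_1}$. By the braid relations
this depends only on $\pi$. Put
\begin{equation*}
  \Omega_J=(-1)^{|J|-1}Q_{w_J}~,\qquad
  \Omega_n=\Omega_{[1,n]}\in\End(V^{\otimes n})~.
\end{equation*}
Our only further assumption is that
\begin{equation}
  \label{eq:HYP}
  1-\Omega_n\ \text{ is invertible for every }n\ge2~,
\end{equation}
which certainly holds if $\Vert Q\Vert<1$. For $\beta\in\Br_n$ let
\begin{equation*}
  Z_\beta=\prod_{J\in\beta}\Omega_J(1-\Omega_J)^{-1}~,
\end{equation*}
where each bracket stands to the left of those it contains. Factors
belonging to disjoint brackets commute. Finally, a matrix
$K\in\End(V^{\otimes p})$, with
$Kx_{\bk}=\sum_{\bl}K_{\bl,\bk}\,x_{\bl}$, defines the normally ordered
operator
\begin{equation*}
  \NO(K)=\sum_{\bk,\bl}K_{\bl,\bk}\,a^\dagger(\ell_p)\cdots
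  a^\dagger(\ell_1)\,a(k_1)\cdots a(k_p)~.
\end{equation*}

\begin{thm}
  \label{th:YB}
  Let $Q$ satisfy the Yang--Baxter equation and \eqref{eq:HYP}. Every
  operator $F=\bigoplus_nF_n$, with $F_n\in\End(V^{\otimes n})$, has a
  unique expansion $F=\sum_{n\ge0}\NO(K_n)$ with
  $K_n\in\End(V^{\otimes n})$. It is given by $K_0=F_0$ and
  \begin{equation}
    \label{eq:ALL}
    K_n=\sum_{\beta\in\Br_n}
    \bigl(F_n-1^{\otimes b(\beta)}\otimes F_{n-b(\beta)}\bigr)Z_\beta
    \qquad(n\ge1)~.
  \end{equation}
  In particular, let $h\in\End(V)$, let $h_i$ denote its action in the
  $i$-th factor, and let $F_n=h_1+\cdots+h_n$. Then
  \begin{equation}
    \label{eq:FREE}
    K_n=\sum_{\beta\in\Br_n}\bigl(h_1+\cdots+h_{b(\beta)}\bigr)Z_\beta~.
  \end{equation}
  If $h_1+h_2$ commutes with $Q$, the two factors in each term of
  \eqref{eq:FREE} commute.
\end{thm}

\begin{rmk}
  Stanciu's theorem is \eqref{eq:ZAG} with $E(k_{\pi(i)})$ in place of
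  $E(k_i)$. Part (b) of Theorem~\ref{th:MAIN} is the identity which
  Remark~1 of \cite{Stanciu} reports for $n\le4$ and leaves open in
  general. Our proof does not use her theorem, and recovers it.
\end{rmk}

\begin{rmk}
  The separable permutations are counted by the large Schr\"oder numbers
  $1,2,6,22,90,\ldots$ \cite[Exercise 6.39]{Stanley}, so only
  exponentially many of the $n!$ permutations contribute to $\egy_n$. As
  an example, $\pi=[2,1,3]$ has $\gamma=\{[1,2]\}$, and \eqref{eq:COEF}
  gives $c_1=c_2=-q/\Delta_3$ and $c_3=-q^7/\Delta_3$. At $q=0$ only the
  empty bracketing survives, and one obtains Greenberg's formula
  \cite{Greenberg}.
\end{rmk}

\begin{rmk}
  The case $i=1$ of (a) is not new. It is a form of the inversion
  formula of Meljanac and Svrtan \cite[Theorem 2.2.17]{MS}; see also
  \cite{DKKT} for the inversion of $\alpha_n$. The additional point in
  (a) is that all the $c_i$ come from the same sum, restricted by
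  $b(\beta)\ge i$.

  The extension of Zagier's conjecture in \cite[Corollary 2.2.8]{MS} is
  optimal for independent parameters $q_{k\ell}$. For a single parameter
  it gives the common denominator
  $\prod_{k=2}^n(1-q^{k(k-1)})^{n-k+1}$, of degree asymptotic to
  $n^4/12$. Theorem~\ref{th:DEN} replaces this by the least one. We have
  indexed $\Delta_n$ as in \cite{MS}. The version printed in
  \cite{Stanciu} has the further factor $1-q^{n(n+1)}$, and by
  \eqref{eq:DEG} it too fails for all large $n$.
\end{rmk}

\begin{rmk}
  The main theorem of \cite{MPS} treats number operators for the diagonal
  solutions $Q(e_k\otimes e_\ell)=q_{k\ell}\,e_\ell\otimes e_k$, in terms
  of iterated commutators and inverse Gram matrices. Normally ordered
  expansions are also studied in \cite{Moller} for the relations
  \eqref{eq:COMM}, and in \cite{MM} for general Fock-like
  representations. Theorem~\ref{th:YB} gives a closed formula which
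  allows non-diagonal $Q$ and arbitrary number-preserving interactions,
  and in which no Gram matrix remains to be inverted.
\end{rmk}

The proofs need four preliminary results. We start with two elementary
observations.

First, let $\beta\in\Br_n$ have $b(\beta)=j<n$. Then no bracket contains
both $j$ and $j+1$, since such a bracket would have the form $[1,j']$
with $j'>j$. Consequently
\begin{equation}
  \label{eq:SPLIT}
  \beta=\beta'\cup\beta''~,
\end{equation}
where $\beta'\in\Br_j$ has $b(\beta')=j$ and $\beta''$ is a bracketing of
$[j+1,n]$. Conversely, every such union is a bracketing with $b=j$.

Second, put $P_n=\sum_{\pi\in\gS_n}Q_\pi$ and $P_0=1$. We have
$Q_{\sigma\nu}=Q_\nu Q_\sigma$ whenever $I(\sigma\nu)=I(\sigma)+I(\nu)$.
Every permutation factors uniquely as $\sigma\nu$, where
$\nu\in\gS_j\times\gS_{n-j}$ and $\sigma$ is increasing on $[1,j]$ and on
$[j+1,n]$, and the inversion numbers add. Summing over these $\sigma$, we
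get
\begin{equation}
  \label{eq:COSET}
  P_n=(P_j\otimes P_{n-j})\sum_\sigma Q_\sigma~.
\end{equation}
For $j=n-1$ the $\sigma$ are the products $s_ms_{m+1}\cdots s_{n-1}$,
$1\le m\le n$, so that $P_n=(P_{n-1}\otimes1)R_n$.

For $1\le i\le n$, let $U_i$ be the sum of the $Q_\tau$ over all
$\tau\in\gS_n$ with
\begin{equation}
  \label{eq:VEE}
  \tau(1)>\cdots>\tau(i)<\cdots<\tau(n)~.
\end{equation}
Thus $U_1=1$ and $U_n=(-1)^{n-1}\Omega_n$.

\begin{prop}
  \label{pr:INV}
  Under \eqref{eq:HYP} every $P_n$ is invertible. Put
  $M_j=\Omega_jP_j^{-1}$. Then for $1\le i,j\le n$,
  \begin{align}
    \label{eq:REC}
    P_n^{-1}&=\sum_{m=1}^nM_m\otimes P_{n-m}^{-1}~,\\
    \label{eq:BLOCK}
    M_j\otimes P_{n-j}^{-1}&=\sum_{\beta\in\Br_n,\ b(\beta)=j}Z_\beta~,\\
    \label{eq:TAIL}
    (-1)^{i-1}U_iP_n^{-1}&=\sum_{\beta\in\Br_n,\ b(\beta)\ge i}Z_\beta~.
  \end{align}
\end{prop}

\begin{proof}
  We use induction on $n$. For $n=1$ every expression equals $1$. Let
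  $n\ge2$ and $j<n$. By \eqref{eq:REC} and \eqref{eq:BLOCK} in lower
  degrees, $M_j$ is the sum of the $Z_{\beta'}$ with $\beta'\in\Br_j$ and
  $b(\beta')=j$, and $P_{n-j}^{-1}$ is the sum of all $Z_{\beta''}$ with
  $\beta''\in\Br_{n-j}$. Hence \eqref{eq:SPLIT} gives \eqref{eq:BLOCK}
  for $j<n$.

  Next, \eqref{eq:COSET} gives
  \begin{equation*}
    (M_j\otimes P_{n-j}^{-1})P_n=(\Omega_j\otimes1)\sum_\sigma Q_\sigma
    =(-1)^{j-1}\sum_\sigma Q_{\sigma w_{[1,j]}}~.
  \end{equation*}
  Here $\tau=\sigma w_{[1,j]}$ runs once through the permutations which
  decrease on $[1,j]$ and increase on $[j+1,n]$. Sorting them according
  to whether $\tau(j)<\tau(j+1)$, we find
  \begin{equation}
    \label{eq:TEL}
    (M_j\otimes P_{n-j}^{-1})P_n=(-1)^{j-1}(U_j+U_{j+1})\qquad(j<n)~.
  \end{equation}
  Put $Y=\sum_{j<n}M_j\otimes P_{n-j}^{-1}$. The sum of \eqref{eq:TEL}
  over $j$ telescopes to
  \begin{equation*}
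    YP_n=1-\Omega_n~.
  \end{equation*}
  By \eqref{eq:HYP} and finite dimensionality, $P_n$ is invertible and
  $P_n^{-1}=(1-\Omega_n)^{-1}Y$. It follows that $P_n^{-1}=Y+M_n$, which
  is \eqref{eq:REC}, and that
  \begin{equation*}
    M_n=\Omega_n(1-\Omega_n)^{-1}Y~.
  \end{equation*}
  We already know that $Y$ is the sum of the $Z_\beta$ with
  $[1,n]\notin\beta$. Multiplication by $\Omega_n(1-\Omega_n)^{-1}$ on the
  left adjoins the bracket $[1,n]$, and this proves \eqref{eq:BLOCK} for
  $j=n$.

  Finally, add $M_nP_n=(-1)^{n-1}U_n$ to the equations \eqref{eq:TEL} for
  $i\le j<n$. The right-hand sides add up to $(-1)^{i-1}U_i$, and
  \eqref{eq:TAIL} follows from \eqref{eq:BLOCK}.
\end{proof}

\begin{prop}
  \label{pr:ACT}
  Let $K\in\End(V^{\otimes p})$. On $V^{\otimes n}$ the operator $\NO(K)$
  vanishes if $n<p$, and equals $(P_{n-p}^{-1}\otimes K)P_n$ if $n\ge p$.
\end{prop}

\begin{proof}
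  The first assertion follows from $a(k)\vac=0$. Since
  $P_m=(P_{m-1}\otimes1)R_m$, we have $P_{m-1}a(k)=(1\otimes e_k^*)P_m$ on
  $V^{\otimes m}$. Applying this $p$ times gives, on $V^{\otimes n}$,
  \begin{equation*}
    a(k_1)\cdots a(k_p)=
    \bigl(P_{n-p}^{-1}\otimes e_{k_1}^*\otimes\cdots\otimes e_{k_p}^*\bigr)P_n~.
  \end{equation*}
  The product $a^\dagger(\ell_p)\cdots a^\dagger(\ell_1)$ then appends
  $x_{\bl}$ on the right. Multiply by $K_{\bl,\bk}$ and sum.
\end{proof}

\begin{prop}
  \label{pr:SEP}
  The map $\gamma\mapsto\pi_\gamma$ is a bijection from $\Br_n$ onto the
  separable permutations in $\gS_n$. For $j<n$, the permutation
  $\pi_\gamma$ preserves $[1,j]$ if and only if no bracket of $\gamma$
  contains both $j$ and $j+1$.
\end{prop}

\begin{proof}
  At the moment when a bracket $J$ is reversed, the positions in $J$ hold
  the letters in $J$, because all earlier brackets lie inside $J$ or are
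  disjoint from it. So, for $u<v$, the letter $v$ precedes $u$ in
  $\pi_\gamma$ exactly when an odd number of brackets contain $[u,v]$. By
  descending induction on $v-u$, these parities determine whether
  $[u,v]\in\gamma$. Hence the map is injective.

  Let $n\ge2$. Adjoining or removing $[1,n]$ reverses the word
  $\pi_\gamma$, and placing two bracketings side by side produces the
  direct sum of their permutations. So every separable permutation is in
  the image. By \eqref{eq:SPLIT}, a bracketing which does not contain
  $[1,n]$ consists of two smaller ones side by side. Induction on $n$
  therefore shows that every $\pi_\gamma$ is separable.

  If no bracket contains both $j$ and $j+1$, each factor of $\pi_\gamma$
  preserves $[1,j]$. Otherwise let $[u,v]$ be the largest bracket
  containing them. No other bracket contains $[u,v]$, so $v$ precedes
  $u$. Since $u\le j<v$, the set $[1,j]$ is not preserved.
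\end{proof}

The last proposition is needed only for \eqref{eq:DEG}.

\begin{prop}
  \label{pr:ROOTS}
  For $x\ge1$, let $L(x)$ be the number of $z\in\mathbb{C}$ such that
  $z^{\ell(\ell-1)}=1$ for some integer $2\le\ell\le x$. Then
  $L(x)=x^3/3+O(x^{5/2+\varepsilon})$ for every $\varepsilon>0$.
\end{prop}

\begin{proof}
  We may assume $x\ge2$. The number of pairs $(\ell,z)$ with
  $2\le\ell\le x$ and $z^{\ell(\ell-1)}=1$ is $x^3/3+O(x^2)$, and it is at
  least $L(x)$. We shall discard $O(x^{5/2+\varepsilon})$ pairs so that
  the remaining ones have distinct $z$.

  First discard the pairs in which $z$ has order at most $x^{3/2}$. For
  each $\ell$ the order is one of the $O(x^\varepsilon)$ divisors of
  $\ell(\ell-1)$, and each such order accounts for at most $x^{3/2}$
  values of $z$. This removes $O(x^{5/2+\varepsilon})$ pairs.

  Among the others, discard $(\ell,z)$ if $z^{k(k-1)}=1$ for some
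  $2\le k<\ell$. In that case $z^g=1$, where
  $g=g(k,\ell)=\gcd(k(k-1),\ell(\ell-1))$, and so $g>x^{3/2}$. It thus
  suffices to bound the sum of $g(k,\ell)$ over those $2\le k<\ell\le x$
  for which $g(k,\ell)>x^{3/2}$.

  For such $k,\ell$ write $k(k-1)=gd$ and $\ell(\ell-1)=ge$. Then
  $1\le d<e<x^{1/2}$ and $g\le x^2/e$. The integers $u=2k-1$ and
  $v=2\ell-1$ satisfy
  \begin{equation*}
    eu^2-dv^2=e-d~,\qquad 0<u<v<2x~.
  \end{equation*}
  Fix $d$ and $e$, so that $u$ determines $v$. Two solutions $(u,v)$ and
  $(u',v')$ with $u<u'$ satisfy
  \begin{equation*}
    d\,(v'u-vu')(v'u+vu')=(e-d)(u'^2-u^2)~.
  \end{equation*}
  The right side is positive, so $v'u-vu'\ge1$ and the left side is at
  least $2duu'$. The right side is at most $2eu'(u'-u)$. Therefore
  $u'\ge(1+d/e)u$, and there are $O((e/d)\log x)$ solutions. The sum of
  the $g(k,\ell)$ is consequently
  \begin{equation*}
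    O\Bigl(\sum_{1\le d<e<x^{1/2}}\frac{x^2}{e}\cdot\frac{e}{d}\,\log x\Bigr)
    =O\bigl(x^{5/2}\log^2x\bigr)~.\qedhere
  \end{equation*}
\end{proof}

We can now prove the theorems, beginning with the general one.

\begin{proof}[Proof of Theorem~\ref{th:YB}]
  By Proposition~\ref{pr:ACT}, the equation $F=\sum_p\NO(K_p)$ is
  equivalent to
  \begin{equation}
    \label{eq:CONV}
    \sum_{p=0}^nP_{n-p}^{-1}\otimes K_p=F_nP_n^{-1}\qquad(n\ge0)~.
  \end{equation}
  Regard $\prod_{n\ge0}\End(V^{\otimes n})$ as an associative algebra of
  formal series with product $\otimes$. It contains
  \begin{equation*}
    \mathsf{A}=\sum_{n\ge0}P_n^{-1}~,\qquad
    \mathsf{M}=\sum_{n\ge1}M_n~,\qquad
    \mathsf{K}=\sum_{n\ge0}K_n~,
  \end{equation*}
  and the left side of \eqref{eq:CONV} is the term of degree $n$ in
  $\mathsf{A}\otimes\mathsf{K}$. The series $\mathsf{A}$ has constant term
  $1$, so it is invertible, and \eqref{eq:REC} says that its inverse is
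  $1-\mathsf{M}$. Hence \eqref{eq:CONV} has exactly one solution, namely
  $K_0=F_0$ and, for $n\ge1$,
  \begin{align*}
    K_n&=F_nP_n^{-1}-\sum_{j=1}^nM_j\otimes\bigl(F_{n-j}P_{n-j}^{-1}\bigr)\\
    &=\sum_{j=1}^n\bigl(F_n-1^{\otimes j}\otimes F_{n-j}\bigr)
    \bigl(M_j\otimes P_{n-j}^{-1}\bigr)~,
  \end{align*}
  where the second line uses \eqref{eq:REC} again. Substituting
  \eqref{eq:BLOCK} gives \eqref{eq:ALL}, of which \eqref{eq:FREE} is a
  special case.

  Suppose that $h_1+h_2$ commutes with $Q$, and let $j=b(\beta)$. Then
  $h_1+\cdots+h_j$ commutes with $Q_m$ for every $m\ne j$. No bracket
  $J\in\beta$ contains both $j$ and $j+1$, so $Q_j$ does not occur in
  $\Omega_J$. Thus $h_1+\cdots+h_j$ commutes with $Z_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MAIN}]
  A given state involves finitely many momenta and is killed by the
  annihilation operators of all the others. We may therefore assume that
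  the set of momenta is finite, and take $Q$ to be $q$ times the flip.
  Define
  \begin{equation*}
    \hat\pi\,x_{(k_1,\ldots,k_n)}=x_{(k_{\pi(1)},\ldots,k_{\pi(n)})}~.
  \end{equation*}
  The map $\pi\mapsto\hat\pi$ extends to an anti-homomorphism from the
  group algebra to $\End(V^{\otimes n})$, which is injective if
  $\dim V\ge n$. We have $Q_\pi=q^{I(\pi)}\hat\pi$, so $\alpha_n$ is sent
  to $P_n$.

  For $1<m_1<\cdots<m_{i-1}\le n$, the product
  $T_{1m_1}\cdots T_{1m_{i-1}}$ is the word which begins with
  $m_{i-1},\ldots,m_1,1$ and lists the other letters in increasing order.
  It has $\sum_r(m_r-1)$ inversions, and each permutation satisfying
  \eqref{eq:VEE} arises once in this way. Take the coefficient of
  $X^{i-1}$ in \eqref{eq:GEN}, apply the anti-homomorphism and use
  \eqref{eq:TAIL}. The result is
  \begin{equation}
    \label{eq:CI}
    C_i:=\sum_{\pi\in\gS_n}c_i(q,\pi)\hat\pi=(-1)^{i-1}U_iP_n^{-1}
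    =\sum_{b(\beta)\ge i}Z_\beta~.
  \end{equation}

  Let $he_k=E(k)e_k$. Then $h_1+h_2$ commutes with $Q$, so
  Theorem~\ref{th:YB} gives $\egy=\sum_{n\ge1}\NO(K_n)$ with
  \begin{equation*}
    K_n=\sum_{\beta\in\Br_n}Z_\beta\bigl(h_1+\cdots+h_{b(\beta)}\bigr)
    =\sum_{i=1}^nC_ih_i~.
  \end{equation*}
  As $\hat\pi h_ix_{\bk}=E(k_i)\,x_{(k_{\pi(1)},\ldots,k_{\pi(n)})}$, the
  operator $\NO(K_n)$ is the right side of \eqref{eq:ZAG}. The other
  ordering, $K_n=\sum_ih_iC_i$, gives Stanciu's formula.

  For (a), note that $\Omega_J=\omega_J\hat w_J$ and $\hat w_J^{\,2}=1$.
  Hence
  \begin{equation*}
    \Omega_J(1-\Omega_J)^{-1}
    =\frac{\omega_J\hat w_J+\omega_J^2}{1-\omega_J^2}~.
  \end{equation*}
  Expand $Z_\beta$, and let $\gamma\subseteq\beta$ be the set of brackets
  for which the first summand is chosen. Since the anti-homomorphism
  reverses products, the chosen $\hat w_J$ multiply to $\hat\pi_\gamma$.
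  Thus
  \begin{equation*}
    Z_\beta=\sum_{\gamma\subseteq\beta}\hat\pi_\gamma
    \prod_{J\in\gamma}\frac{\omega_J}{1-\omega_J^2}
    \prod_{J\in\beta\setminus\gamma}\frac{\omega_J^2}{1-\omega_J^2}~.
  \end{equation*}
  Insert this in \eqref{eq:CI}, with $\dim V\ge n$, and compare
  coefficients. By Proposition~\ref{pr:SEP} we obtain (a).

  For (b) we may assume that $\pi=\pi_\gamma$. If $\beta\supseteq\gamma$,
  every bracket of $\gamma$ lies inside $[1,b(\beta)]$ or is disjoint
  from it, so $\pi$ preserves that interval. The conditions
  $b(\beta)\ge i$ and $b(\beta)\ge\pi(i)$ are therefore equivalent, and
  the sums \eqref{eq:COEF} for $i$ and for $\pi(i)$ have the same terms.

  For (c), observe that the prefactor in \eqref{eq:COEF} is nonzero and
  independent of $i$, and that every summand is positive. The range of
  summation shrinks as $i$ grows. It is never empty, because for $n\ge2$
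  it contains $\gamma\cup\{[1,n]\}$; the case $n=1$ is trivial. The
  $j$-th inequality is strict exactly when some $\beta\supseteq\gamma$ has
  $b(\beta)=j$. This requires that no bracket of $\gamma$ contain both
  $j$ and $j+1$. If none does, we can take $\beta=\gamma\cup\{[1,j]\}$
  for $j>1$ and $\beta=\gamma$ for $j=1$. Proposition~\ref{pr:SEP}
  completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DEN}]
  Formula \eqref{eq:COEF} holds for all $-1<q<1$, hence as an identity of
  rational functions. Put
  \begin{equation*}
    d_\beta=\prod_{J\in\beta}\bigl(1-q^{|J|(|J|-1)}\bigr)~,\qquad
    D_n=\lcm_{\beta\in\Br_n}d_\beta~.
  \end{equation*}
  We show that this $D_n$ has all the stated properties.

  Each term of \eqref{eq:COEF} has the form $\pm q^m/d_\beta$, and
  $D_n/d_\beta$ is, up to sign, a product of cyclotomic polynomials. So
  $D_nc_i(q,\pi)\in\mathbb{Z}[q]$. Conversely, let $\gamma$ be maximal
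  under inclusion. Then $b(\gamma)=n$, and for every $i$ the sum
  \eqref{eq:COEF} has the single term $\beta=\gamma$. Thus
  $c_i(q,\pi_\gamma)=\pm q^m/d_\gamma$, in lowest terms. Every $d_\beta$
  divides such a $d_\gamma$, so $D_n$ is the least common denominator.

  Let $n\ge2$, and consider the sets $\{[1,n]\}\cup\beta'\cup\beta''$,
  where $0<j<n$ and $\beta'$, $\beta''$ are arbitrary bracketings of
  $[1,j]$ and $[j+1,n]$. All of them are bracketings. Applying
  \eqref{eq:SPLIT} to $\beta\setminus\{[1,n]\}$ shows that every
  $\beta\in\Br_n$ is contained in one of them. As $\beta'$ and $\beta''$
  vary independently, the least common multiple of the
  $d_{\beta'}d_{\beta''}$ is $D_jD_{n-j}$. This proves \eqref{eq:DEN}.

  The term $j=1$ of \eqref{eq:DEN} shows inductively that $D_n/\Delta_n$
  is a polynomial and is divisible by $D_{n-1}/\Delta_{n-1}$. To get
  $D_n=\Delta_n$ for $n\le7$ by induction, we must check that $\Delta_j$
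  divides $\Delta_{n-1}/\Delta_{n-j}$ for $j\le n/2$. This is trivial for
  $j=1$, and holds for $j=2$ because $(n-1)(n-2)$ is even. For $j=3$ we
  have $n=6$ or $7$, and $(1-q^2)(1-q^6)$ divides both
  $(1-q^{12})(1-q^{20})$ and $(1-q^{20})(1-q^{30})$. On the other hand, as
  in the counterexample of \cite{MS}, a primitive twelfth root of unity
  is a simple zero of $\Delta_8$ but a double zero of $D_4^2$, which
  divides $D_8$. Hence $D_n\ne\Delta_n$ for $n=8$, and then for all
  $n\ge8$.

  It remains to estimate the degree. Distinct brackets of equal size are
  disjoint, so a bracketing has at most $\lfloor n/k\rfloor$ brackets of
  size $k$. Therefore
  \begin{equation*}
    \deg D_n\le\sum_{k=2}^nk(k-1)\lfloor n/k\rfloor
    =\sum_{j=1}^n\ \sum_{2\le k\le n/j}k(k-1)
    =\frac{\zeta(3)}{3}\,n^3+O(n^2)~.
  \end{equation*}
  If $k\ge2$ and $jk\le n$, there is a bracketing consisting of $j$
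  disjoint intervals of size $k$, so $(1-q^{k(k-1)})^j$ divides $D_n$.
  Thus $D_n$ has at least $L(n/j)$ distinct zeros of multiplicity at
  least $j$. Proposition~\ref{pr:ROOTS} now gives
  \begin{equation*}
    \deg D_n\ge\sum_{j=1}^nL(n/j)
    =\frac{\zeta(3)}{3}\,n^3+O\bigl(n^{5/2+\varepsilon}\bigr)~,
  \end{equation*}
  and \eqref{eq:DEG} follows. Since $\deg\Delta_n=(n^3-n)/3$, the ratio
  of the degrees tends to $\zeta(3)$.
\end{proof}

\section*{Acknowledgments}

The question answered here is Stanciu's. The recursion \eqref{eq:REC} is
a form of the alternating-sum identity of Solomon, as adapted by
Bo\.zejko and Speicher \cite{BS}. The idea of iterating that identity to
invert the Gram matrix is due to Meljanac and Svrtan
\cite[\S2.2]{MS}. Proposition~\ref{pr:SEP} is a version of the classical
encoding of separable permutations by trees.

\end{document}
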